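# Every Hard Symmetric Bipartite Holant Problem Is Linear-Size Equivalent to #3SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a dichotomy with optimal size overhead for $\operatorname{Holant}(\mathcal F\mid\mathcal G)$, where $\mathcal F$ and $\mathcal G$ are arbitrary finite sets of symmetric Boolean signatures with complex algebraic values. *Either* the problem is in FP, *or* the number of solutions of any 3-CNF formula of size $m$ is, up to a known factor, the difference of two Holant values on graphs with $O(m)$ vertices. Consequently every #P-hard case, including every hard case of $\operatorname{Holant}(f\mid(=_3))$, has the same time complexity as #3SAT, up to a constant factor in the input size and a polynomial factor in the time. No complexity assumption is used.

## 1 Introduction

A Holant problem assigns bits to the edges of a graph and sums, over all assignments, a product of local functions at the vertices. In the bipartite problem $\operatorname{Holant}(\mathcal F\mid\mathcal G)$ the two sides take their functions from separate sets. Matchings, exact covers, Eulerian orientations and spin systems on regular graphs all have this form.

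Fan and Cai [12] proved that $\operatorname{Holant}(f\mid(=_3))$ is in FP or #P-hard for every nonnegative symmetric ternary $f$. Cai, Fan and Liu [5] allowed rational weights of either sign, and Yin Liu [15] allowed complex algebraic weights. For ordinary Boolean Holant problems, Cai, Guo and Williams [6] settled the symmetric case, and Liu, Meng and Wang [14] the general case. A recent preprint [20] treats every finite domain, and bipartite problems can be encoded in that setting. So the division into FP and #P-hard is not what we claim as new.

These theorems do not determine how hard the hard cases are. One round of the interpolation in [12] already turns an instance of size $n$ into queries of size $\Theta(n^2)$. Block interpolation [9] keeps the queries linear but makes $2^{\delta n}$ of them. It gave exponential lower bounds for Boolean #CSP under the counting Exponential Time Hypothesis, and Ying Liu [16] asked for the same for Holant problems. That hypothesis has now been reported false (see [17, 21]), and a reduction taking time $2^{\delta n}$ says nothing about subexponential algorithms. One needs reductions that take polynomial time *and* have linear size.

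Such reductions are known for particular problems. Curticapean [10] obtained one for perfect matchings, and Bannach, Demaine, Gomez and Hecher [2] for #2SAT. Each subtracts two counts. We prove that subtracting two counts of linear size works for every hard symmetric bipartite Holant problem. Thus an algorithm running in time $2^{O(n/\log n)}$, or $2^{O(n^{0.9})}$, exists for one of these problems if and only if it exists for all of them and for #3SAT.

The obstacle is that a fixed gadget usually cannot express a constraint exactly. If $f$ is positive, no assignment to the variables is ever forbidden. We obtain exactness from symmetry. We build a ring of gadgets whose automorphisms force many pairs of edges to be all symmetric or all antisymmetric. One subtraction selects the second alternative, and on two Boolean variables there is only one antisymmetric function up to scale. After this we need only that certain polynomials do not vanish. That can be checked on limits of gadgets, which are never used in the reduction.

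We borrow several ideas. Redundant signatures come from [6], and orbit closures were applied to Holant problems by Cai and Young [8]. Encoding bits in total spins is familiar from exchange-only quantum computation [11]. The case analysis draws on the orthogonality condition of Cai and Chen [4], on Backens's treatment of unary signatures [1], and on finite groups of binary signatures as in Xia [19].

We do not settle asymmetric signatures. Theorem 4 applies to them whenever a suitable gadget exists, but our construction of that gadget uses symmetry.

## 2 Preliminaries

Let $K\subset\mathbb C$ be the field of algebraic numbers, and let $V=K^2$ have basis $e_0,e_1$. A *straddled signature* of type $(a,b)$ is a tensor in $V^{\otimes a}\otimes (V^*)^{\otimes b}$. It has $a$ *left legs* and $b$ *right legs*. When we read it as an operator, the right legs are inputs unless we say otherwise.

An *instance* $\Omega$ is a collection of signatures in which every left leg is joined to a right leg. Parallel edges are allowed, as in [12]. For an assignment $x$ of bits to the edges, $w_\Omega(x)$ is the product of the signature values, and $\operatorname{Holant}(\Omega)=\sum_xw_\Omega(x)$. In $\operatorname{Holant}(\mathcal F\mid\mathcal G)$, the members of $\mathcal F$ have only left legs and those of $\mathcal G$ only right legs.

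A *gadget* may also have dangling legs and bare wires. It *realizes* every nonzero multiple of its signature. To *bend* a leg is to move it to the other side by attaching a nonsingular binary signature.

We write a symmetric signature as $[f_0,\dots,f_k]$, where $f_j$ is its value at Hamming weight $j$. A signature is *degenerate* if it is a tensor product of unary signatures. We use two classes from [7].

- $\mathcal P$ consists of the products of unary functions, binary equalities and binary disequalities.
- $\mathcal A$ consists of the functions that equal $c\,i^{Q(x)}$ on an affine subspace of $\mathbb F_2^k$ and vanish elsewhere. Here $Q$ is an integer quadratic polynomial with even cross terms.

Two operations preserve the value of every instance. The first is a change of basis of $V$, that is, a holographic transformation. The second is *truncation*. Give the two bit values integer costs, and suppose that all support strings in $\mathcal F$ have total cost at least $0$ and all those in $\mathcal G$ have total cost at most $0$. Both sides see the same edges, so we may erase every entry of nonzero cost. A *reduced form* of $(\mathcal F,\mathcal G)$ results from a change of basis, a truncation (possibly trivial), and another change of basis.

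A left leg and a right leg together form a *slot*, which carries $\operatorname{End}V=K1\oplus\mathfrak{sl}_2$. Joining two slots evaluates, up to a factor 2, the form $\langle a,b\rangle=\frac12\operatorname{tr}(ab)$. The Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ are an orthonormal basis of $\mathfrak{sl}_2$, and every orthonormal basis is conjugate to this one up to a sign. We put $\sigma_0=1$, write $E_{ij}$ for the matrix units, and put $X=E_{01}+E_{10}$.

**Lemma 1.** *For an operator $M$, the Zariski closure of $\{cM^j:c\in K,\ j\ge1\}$ contains the following.*

1. *The Fitting idempotent $e$ of $M$, which projects onto the generalized eigenspaces of the nonzero eigenvalues. Also the inverse of $M$ on $\operatorname{im}e$, extended by zero.*
2. *If $M$ is invertible with unipotent part $U\ne1$: all $U^t$ with $t\in K$, and the last nonzero power of $U-1$.*
3. *If $M$ is invertible and diagonal, and its entries do not all have the same modulus: a family $\operatorname{diag}(t^{n_1},t^{n_2},\dots)$, $t\in K$. The integers $n_i$ have minimum $0$ and greatest common divisor $1$, and they agree wherever the entries of $M$ agree.*

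*Proof.* The members that vanish on $\ker e$ and are invertible on $\operatorname{im}e$ form a closed subsemigroup of $\mathrm{GL}(\operatorname{im}e)$, hence an algebraic group. This group contains the Jordan parts of its elements. In item 3 it is diagonal and infinite modulo scalars, so it contains a nonscalar one-parameter subgroup. The singular operators listed in items 2 and 3 are limits. ∎

Our main result is the following.

**Theorem 2.** *Let $\mathcal F,\mathcal G$ be finite sets of symmetric signatures with values in $K$. Then $\operatorname{Holant}(\mathcal F\mid\mathcal G)$ is in FP if some reduced form satisfies one of these conditions.*

1. *All signatures on one side are degenerate.*
2. *All nondegenerate signatures are binary.*
3. *All nondegenerate signatures have the form $[*,*,0,\dots,0]$ on the left and $[0,\dots,0,*,*]$ on the right.*
4. *$w_\Omega\in\mathcal A$ for all instances $\Omega$, or $w_\Omega\in\mathcal P$ for all instances $\Omega$.*

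*Otherwise, given a 3-CNF formula $\Phi$ with $m$ variables and clauses in total, one can compute in polynomial time two instances $\Omega_+,\Omega_-$ with $O(m)$ vertices and a number $c\neq0$ such that*
$$\#\Phi=c\,\bigl(\operatorname{Holant}(\Omega_+)-\operatorname{Holant}(\Omega_-)\bigr).\tag{1}$$

The algorithms for conditions 1–4 use known methods and are given in the Appendix. The substance of the theorem is (1).

**Corollary 3.** *Every #P-hard problem $\operatorname{Holant}(\mathcal F\mid\mathcal G)$ with symmetric signatures is equivalent to #3SAT under polynomial-time Turing reductions whose queries have linear size.*

*Proof.* If the problem is in FP, then so is #3SAT, and no queries are needed. Otherwise (1) gives one direction.

For the other, group the assignments of an $n$-vertex instance according to how often each signature value occurs. There are polynomially many groups, and $w_\Omega$ is constant on each. A circuit of size $O(n)$ tests membership in a group, because $n$ bits can be added with $O(n)$ gates. The circuit converts parsimoniously to a 3-CNF formula of size $O(n)$. ∎

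**Remark:** The corollary covers all hard cases of [5, 6, 12, 15]. The bound $O(m)$ cannot be improved to $o(m)$ unless #3SAT has a quasipolynomial algorithm, since alternating the two reductions would repeatedly halve the size. Nor can (1) have just one term in general: for positive $f$, no instance of $\operatorname{Holant}(f\mid(=_3))$ has value zero.

## 3 Cancellation From A Quaternary Straddled Signature

Let $S$ be the swap on $V\otimes V$, and let $\Pi=(1+S)/2$. Put $\epsilon=e_0\otimes e_1-e_1\otimes e_0$, and let $\epsilon^*$ be the right signature with the same entries. A signature $q$ of type $(2,2)$ is *redundant* if $Sq=qS=q$. If it also has rank 3, then its Fitting idempotent is $\Pi$.

**Theorem 4.** *If $q$ is redundant of rank 3, then (1) holds with instances built from $q$ alone.*

We fix such a $q$ in this section.

**Lemma 5.** *Copies of $q$ realize a signature with two pairs of left legs and two pairs of right legs, of the form*
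$$T=T^++\tau\,\epsilon\otimes\epsilon\otimes\epsilon^*\otimes\epsilon^*,$$
*where $\tau\ne0$ and $T^+$ is symmetric in each of the four pairs.*

*Proof.* We describe a gadget built from an arbitrary redundant signature $p$. At first it also uses some unary signatures, which we then remove.

Let $\Gamma=\mathbb Z_2^2$, and let $\Gamma_1,\Gamma_2,\Gamma_3$ be its subgroups of order 2. For each $g\in\Gamma$ take a *corner* copy of $p$. Call its inputs ports 1 and 2, call one output port 3, and cap the other output with $[1,1]$. For each coset $\{g,g'\}$ of each $\Gamma_i$, take an *edge* copy of $p$, connected as follows.

- If $i\in\{1,2\}$, join its outputs to port $i$ of the corners $g$ and $g'$. Feed $e_0$ into one input and leave the other dangling.
- If $i=3$, join its inputs to port 3 of these corners. Cap one output with $e_0^*$ and leave the other dangling.

The two cosets of $\Gamma_i$ give the $i$-th pair of dangling legs. Since $p$ is redundant, translations of $\Gamma$ preserve the signature. The nonzero element of $\Gamma_i$ fixes pair $i$ and swaps the legs within each of the other two pairs. So the signature is the sum of a part symmetric in all three pairs and a part antisymmetric in all three.

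We compute the antisymmetric part for $p=\Pi$. A corner has the following values on its ports:
$$Q_{000}=Q_{111}=1,\qquad Q_{001}=Q_{110}=0,\qquad Q_{100}=Q_{010}=Q_{101}=Q_{011}=\tfrac12 .$$
Let $\chi_i$ be the character of $\Gamma$ with kernel $\Gamma_i$. Closing pair $i$ antisymmetrically puts a 1 on port $i$ of exactly one corner $g_i$, with coefficient $\chi_i(g_i)/2$ up to a common sign. Since $Q_{001}=0$, we need $g_3\in\{g_1,g_2\}$. Omit the common factor $\pm1/8$ and use $\chi_1\chi_2\chi_3=1$. The terms with $g_1=g_2=g_3$ contribute $4$. Those with $g_3=g_1\ne g_2$ contribute
$$\tfrac14\sum_{g_1\ne g_2}\chi_2(g_1)\chi_2(g_2)=-1,$$
and those with $g_3=g_2\neq g_1$ also contribute $-1$. The total is $2\ne0$.

We now remove the unary signatures. For each $i$, replace the two unaries on the edge copies by the two outputs, or the two inputs, of a new copy of $p$. Call its other legs *spare*. Replace the four caps $[1,1]$ by the inputs of two new copies, one for each coset of $\Gamma_1$. Send the first outputs of these two into a third copy and their second outputs into a fourth. The outputs of the third and fourth copies are spare.

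Translations still preserve the signature, and they fix the spare legs. For $p=\Pi$, putting the original unaries on the spare legs restores the original signature, because $\Pi$ fixes every $v\otimes v$. So the antisymmetric part is still nonzero.

Take a second such gadget with inputs and outputs interchanged, and join the two third pairs. The result is the sum of a part symmetric in the four remaining pairs and a part $\epsilon^{\otimes2}\otimes\epsilon^{*\otimes2}\otimes\theta(p)$, where $\theta(p)$ is a tensor on the spare legs. The tensor $\theta(\Pi)$ is nonzero and $\mathrm{GL}_2$-invariant. By Schur–Weyl duality, some wiring of its left legs to its right legs has nonzero value.

Close the spare legs by this wiring. We obtain the required form, with a homogeneous polynomial $\tau(p)$ such that $\tau(\Pi)\neq0$. By Lemma 1, $\tau(q^j)\ne0$ for some $j$. Take $p=q^j$. ∎

**Lemma 6.** *The set $\{q,\epsilon,\epsilon^*\}$ realizes $\Pi$, and also the commutator $[S_{12},S_{23}]$ on $V^{\otimes3}$.*

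*Proof.* Bending a leg with $\epsilon^*$ identifies $\mathrm{Sym}^2V$ with $\mathfrak{sl}_2$. Join the inputs of three copies of $q$ in a triangle, using three copies of $\epsilon$. On symmetric pairs the triangle is the form $\operatorname{tr}(abc)$ on $\mathfrak{sl}_2$, which is alternating and nonzero. Since $\dim\mathfrak{sl}_2=3$, the three copies of $q$ only multiply it by the determinant of $q$ on $\mathrm{Sym}^2V$.

So we realize $\sum\operatorname{sgn}(abc)\,\sigma_a\otimes\sigma_b\otimes\sigma_c$, summed over the permutations of $123$. This is a multiple of the commutator, since $2S=\sum_{a=0}^3\sigma_a\otimes\sigma_a$. Joining two copies along two slots gives the projection onto $\mathfrak{sl}_2$, which bends to $\Pi$. ∎

Let a pair of wires carry the bit 1 on $\mathrm{Sym}^2V$ and the bit 0 on $\Lambda^2V$. Put $\Pi_1=\Pi$ and $\Pi_0=1-\Pi$. The *gate* of a function $\varphi$ on $\{0,1\}^k$ is $\sum_x\varphi(x)\,\Pi_{x_1}\otimes\dots\otimes\Pi_{x_k}$.

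**Lemma 7.** *The functions whose gates are realized by $\{\Pi,\epsilon,\epsilon^*\}$ include all nowhere-zero rational unary functions and all clauses. They are closed under products and under summation over a variable.*

*Proof.* Let $R$ be the set of $r\in\mathbb Q$ for which $\Pi_1+r\Pi_0$ is realized. It contains $0$ and $\pm1$, and it is closed under multiplication.

With all legs bent to the left, these operators lie in the two-dimensional space of $\mathrm{SL}_2$-invariants in $V^{\otimes4}$. Permutations of the first three legs act irreducibly on this space. The three pairings of the legs correspond to $r=1,-1,\infty$. The swap $S_{12}$ acts by $r\mapsto-r$ and fixes $0,\infty$. With suitable numbering, $S_{23}$ fixes $-1$ and exchanges $1$ with $\infty$. So it acts by $r\mapsto(r+3)/(r-1)$ and fixes $-1,3$. The commutator is invertible on this space and anticommutes with both swaps. It therefore exchanges the two fixed points of each, and acts by $r\mapsto-3/r$. It is available by Lemma 6 with $q=\Pi$.

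Hence $R$ contains $3,9,\frac32,2,\frac13$, and $R\setminus\{0\}$ is a group. For a prime $\ell\ge5$, the choice $r=\ell-3$ gives $\ell/(\ell-4)\in R$ by induction on $\ell$. Thus $R=\mathbb Q$.

Composing gates multiplies their functions. Closing a pair of wires into a loop sums over its bit with weights 1 and 3, which a unary gate equalizes.

We next build a binary gate. The square of the commutator is a nonzero multiple of $3-S_{12}-S_{13}-S_{23}$. Compose it with $\Pi_1+\frac13\Pi_0$ on wires 1 and 2. This gives
$$1-\sum_{a=1}^3J_a\otimes\sigma_a,\qquad\text{where } J_a=\tfrac12(\sigma_a\otimes1+1\otimes\sigma_a).$$
Take two copies, and join their third slots through the operator that is $1$ on $K1$ and $y$ on $\mathfrak{sl}_2$. This operator is a bent unary gate. We obtain $1+yL$ for every nonzero rational $y$, where $L=\sum_aJ_a\otimes J_a$.

The operator $L$ vanishes unless both bits are 1. In that case it is diagonalizable with eigenvalues $-2,-1,1$, for total spin $0,1,2$. The polynomial $(3t-2)(3t+1)(3t+7)$ equals $40$ at these three points and $-14$ at $0$. Evaluating it at $L$ gives the gate of $\mu^{xy}$, with $\mu=-20/7$.

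Finally,
$$\sum_z(-\mu^{-2})^z\mu^{zx}\mu^{zy}=1-\mu^{x+y-2},$$
which is $\mathrm{NAND}(x,y)$ up to unary factors. Also $\sum_z(-1)^z\prod_j\mathrm{NAND}(z,x_j)$ is the OR of the $x_j$. The product of a binary OR and a NAND provides negation. ∎

*Proof of Theorem 4.* By Lemmas 6 and 7, $\#\Phi$ is a known multiple of the value of an instance over $\{q,\epsilon,\epsilon^*\}$ with $O(m)$ vertices. Counting legs shows that $\epsilon$ and $\epsilon^*$ occur the same number $N$ of times. We may assume $N\ge1$.

Arrange $N$ copies of $T$ in a ring, joining one left pair of each copy to one right pair of the next. Call this gadget $R_+$. Let $R_-$ be the same ring with the two wires of one link crossed. The difference inserts $1-S$ on that link. This eliminates $T^+$ from the adjacent copies, and then from every copy. Hence
$$R_+-R_-=2(2\tau)^N(\epsilon\otimes\epsilon^*)^{\otimes N}.$$
Replacing all occurrences of $\epsilon$ and $\epsilon^*$ by $R_\pm$ gives $\Omega_\pm$. ∎

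## 4 A Basic Lemma

The closure of the $\mathrm{GL}_2$-orbit of the tuple $(\mathcal F,\mathcal G)$ contains a closed orbit, and some one-parameter subgroup has a limit in it [3]. In a suitable basis this limit is a truncation. So for the rest of the proof we assume that **$(\mathcal F,\mathcal G)$ has a closed orbit and violates conditions 1–4 in every basis**. By Theorem 4, it suffices to realize a redundant signature of rank 3.

For each type, take the Zariski closure of the set of scalar multiples of gadget signatures. Let $\mathcal Z$ be the union of these closures. Let $\mathcal C$ consist of zero and all $g$ such that $g\otimes J\in\mathcal Z$ for some tensor $J\ne0$. Let $H$ be the stabilizer of the tuple in $\mathrm{GL}_2$.

**Lemma 8.**

1. *Every $H$-invariant member of $\mathcal C$ is in $\mathcal Z$.*
2. *Every nonzero tensor in the span of $\mathcal C$ has nonzero pairing with some member of $\mathcal C$.*
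3. *$\mathcal C$ is closed under gadgets, tensor factors, and the operations of Lemma 1.*

*Proof.* We use standard invariant theory [18]. Since the orbit is closed, $H$ is reductive. An $H$-invariant tensor defines an equivariant map on the orbit, which extends to an equivariant polynomial map on the space of all tuples. By the first fundamental theorem, that map is a linear combination of gadgets. Thus gadgets span the $H$-invariants. By reductivity, every nonzero invariant has nonzero pairing with some gadget.

If $0\ne g\otimes J\in\mathcal Z$, then $H$ acts on $g$ by a character and on $J$ by its inverse. When the character is trivial, a gadget closes $J$ to a nonzero scalar. This proves item 1. For item 2, take a nonzero component of the given tensor belonging to one character, tensor it with a corresponding $J$, and pair the result with a gadget. That gadget with $J$ attached is the required member.

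Closure under gadgets and factors is immediate. If an operator $M\in\mathcal C$ is not nilpotent, some $M^k$ has nonzero trace and is therefore invariant. The closure of the powers of $M^k$ lies in $\mathcal Z$, and multiplying by $M,\dots,M^{k-1}$ accounts for the other powers. A nilpotent operator has only finitely many powers. ∎

In particular, the inverse of a nonsingular binary signature in $\mathcal C$ is in $\mathcal C$ whenever $\mathcal C$ contains some nonsingular signature of the opposite type.

**Lemma 9.** *If $\Pi\in\mathcal C$, then $\mathcal F\mid\mathcal G$ realizes a redundant signature of rank 3.*

*Proof.* As a map between its two slots, $\Pi$ has eigenvalues proportional to $3,1,1,1$. So by Lemma 1, $\mathcal Z$ contains every $\alpha+\beta S$. One of these is $1-S=\epsilon\otimes\epsilon^*$, so Lemma 7 applies within $\mathcal C$.

**Step 1: sums.** Suppose $g,g'\in\mathcal C$ both have nonzero pairing with some $h\in\mathcal C$. Pair each leg of $g$ with the corresponding leg of $g'$, and apply the gate of a weighted parity function. This gives $g\otimes g'+t\,g'\otimes g\in\mathcal C$ for all rational $t\neq\pm1$. Closing the second factor with $h$ shows that $g+tg'\in\mathcal C$ for infinitely many $t$.

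For a nonzero idempotent $e\in\mathcal C$, apply this to $1$ and $e$, with the trace as $h$. Both are invariant and $\mathcal Z$ is closed, so $1-e\in\mathcal C$.

**Step 2: generalized inverses.** Read $\varphi\in\mathcal C\setminus\{0\}$ as a map from any set of its legs to the rest. We claim that for some $h\in\mathcal C$, $\varphi h$ is an idempotent with image $\operatorname{im}\varphi$.

By Lemma 8, some $\varphi h$ has nonzero trace, and by Lemma 1 we can make it a nonzero idempotent. Choose such an $e=\varphi h$ of maximum rank, with $h=he$. Suppose $(1-e)\varphi\ne0$. The same argument gives a nonzero idempotent $e'=(1-e)\varphi h'$. Put $h''=h'e'(1-e)$. Both $\varphi h$ and $\varphi h''$ have nonzero trace, so $h+th''\in\mathcal C$ for some $t\ne0$. The operator $\varphi(h+th'')$ is block triangular on $\operatorname{im}e\oplus\ker e$, with diagonal blocks $1$ and $te'|_{\ker e}$. Its Fitting idempotent has larger rank than $e$, a contradiction.

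**Step 3: forks.** A *left fork* is an actual gadget that is symmetric in two specified left legs. As a map from its other legs, its image is a space of symmetric matrices. Right forks are defined likewise. We show that both sides have forks of rank 3.

A nondegenerate symmetric signature of arity at least 3 is a fork of rank at least 2. Since conditions 1 and 2 fail, both sides have forks of rank at least 2, after bending two legs if necessary.

Call a two-dimensional image a *plane*. In a suitable basis, a left plane is either *diagonal*, spanned by $E_{00},E_{11}$, or *tangent at $e_0$*, spanned by $E_{00},X$. A symmetric signature with such an image is $[*,0,\dots,0,*]$ or $[*,*,0,\dots,0]$, respectively.

Suppose one side, say the left, has no fork of rank 3. Take left forks with images $U_1,U_2$, where $U_1$ is a plane, and a right fork with image $U'$. Assume that the trace pairing between $U_2$ and $U'$ is nonzero. This is automatic if both have dimension at least 2.

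Take two copies of a gadget $Q$ of type $(2,2)$. Feed their first inputs from the first fork and their second inputs from the second fork. Send their second outputs to the right fork. The result is a left fork, so it has rank at most 2. This bound persists for $Q=1+yS\in\mathcal Z$, where the map is
$$u_1\otimes u_2\otimes u'\mapsto\operatorname{tr}(u_2u')u_1+y(u_2u'u_1+u_1u'u_2)+y^2\operatorname{tr}(u_1u')u_2 .$$
At $y=0$ the image is $U_1$. Since the rank never exceeds 2, the linear term maps the kernel of the constant term into $U_1$. So every traceless $N\in\operatorname{span}(U_2U')$ satisfies $Nu+uN^{\mathsf T}\in U_1$ for all $u\in U_1$. This means that
$$N_{10}=0,\quad\text{and also } N_{01}=0\text{ if $U_1$ is diagonal.}\tag{2}$$
Since $E_{10}=E_{11}X=XE_{00}$, the choice $U_2=U_1$ shows that no right fork has rank 3. So the mirror image of (2) holds as well.

*Some plane is diagonal.* Say it is $U_1=U_2$, and let $U'$ be a right plane. By (2), the space $E_{00}U'\oplus E_{11}U'$ has dimension at most 2. Both summands are nonzero, so both have dimension 1. Hence $U'$ contains $E_{11}$ and $E_{00}$. It follows that all planes on both sides are diagonal in this basis. For a nondegenerate left binary signature $\beta$, take $U_2=K\beta$ and $N=\beta\operatorname{diag}(\beta_{11},-\beta_{00})$. Then (2) shows that $\beta$ is diagonal or antidiagonal. The same holds on the right. So $\mathcal F\cup\mathcal G\subseteq\mathcal P$, and condition 4 holds.

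*All planes are tangent.* Let $U_1$ be tangent at $e_0$, and let $U'$ be tangent at a covector $w$. If $w(e_0)\ne0$, we may take $w=e_0^*$, and $XE_{00}$ violates (2). So all left planes are tangent at $e_0$ and all right planes at $e_1^*$. If a nondegenerate left binary signature has $\beta_{11}\ne0$, then $N=\beta(\beta_{11}X-2\beta_{01}E_{11})$ violates (2). Together with the mirror argument, this gives condition 3.

Both cases contradict our assumption.

**Step 4: conclusion.** Let $\varphi$ and $\psi$ be a left and a right fork of rank 3. By Step 2 there are idempotents $\varphi h$ with image $\mathrm{Sym}^2V$ and $h'\psi$ with kernel $\Lambda^2V$. Then $k=h\Pi h'\in\mathcal C$ satisfies $\varphi k\psi=\Pi$. So $k$ is invariant and lies in $\mathcal Z$. Having rank at least 3 is an open condition, so $\varphi k\psi$ has rank 3 for some actual gadget $k$. This signature is redundant. ∎

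It remains to prove that $\Pi\in\mathcal C$. Let $\kappa=E_{00}\otimes E_{00}+E_{11}\otimes E_{11}$ be the equality of type $(2,2)$. We distinguish whether $\mathcal C$ contains $\kappa$ in some basis.

## 5 Case $\kappa\in\mathcal C$

Let $\mathcal D$ be the set of functions $\varphi$ such that the diagonal operator $\operatorname{diag}(\varphi)$ is in $\mathcal C$. It contains equality and is closed under products and summation. Tying each edge of an instance to a new wire with $\kappa$ shows that $w_\Omega\in\mathcal D$. Hence $\mathcal D\not\subseteq\mathcal A$ and $\mathcal D\not\subseteq\mathcal P$.

Algebraic groups of diagonal matrices are defined by monomial equations. So if $\varphi\in\mathcal D$, the closure of its powers shows that $\mathcal D$ contains $\overline\varphi$, $|\varphi|$, the indicator of its support, and its reciprocal on the support.

**Lemma 10.** *$\mathcal D$ contains $[s,t,s]$ for all $s,t\in K$.*

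*Proof.* Suppose not. For $\varphi\in\mathcal D$, consider the two slices obtained by fixing one variable. The entrywise modulus $[a,b,c]$ of their Hermitian Gram matrix is in $\mathcal D$. Suppose $0<b^2<ac$. If $a\ne c$, then $[a,c]$ yields all unary functions by Lemma 1, so we can rescale to $a=c$. Lemma 1 then gives every $[s,t,s]$. We conclude:

> (O) The two slices are always linearly dependent or orthogonal.

Indicators of projections of supports are in $\mathcal D$. By (O), each coordinate of a support is either determined by the earlier ones or entirely free. So the support is the graph of some functions $h$ of the free coordinates. Again by (O), flipping a free coordinate either always changes $h$ or never does. Thus all supports are affine.

Summing out the dependent coordinates of a nonzero $\varphi$ leaves a nowhere-zero function $\varphi_0\in\mathcal D$, and $|\varphi_0|$ is degenerate by (O). If some $h$ depends on two or more coordinates, then two copies of its equation yield the *parity relation* $x\oplus y\oplus z\oplus w=0$.

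Suppose some $|\varphi_0|$ is nonconstant. Then $\mathcal D$ contains all unary functions. The parity relation would now give $[s,t,s]$, so every $h$ depends on at most one coordinate. Two nowhere-zero slices cannot be orthogonal under all positive unary weights, so every $\varphi_0$ is degenerate. Then $\mathcal D\subseteq\mathcal P$, a contradiction.

So every member of $\mathcal D$ has constant modulus on its support. Let $\varphi(x,y)\in\mathcal D$ have modulus 1 everywhere, with $y$ a single variable, and put $\rho(x)=\varphi(x,1)/\varphi(x,0)$. Then
$$\Bigl|\sum_y\varphi(x,y)\overline{\varphi(x',y)}\Bigr|=\bigl|1+\rho(x)\overline{\rho(x')}\bigr|$$
takes only the values 0 and 2, and has affine support. Hence $\rho=\lambda(-1)^{\ell}$ for a linear form $\ell$. It follows that every nowhere-zero member of $\mathcal D$ has the form $c\prod_j\lambda_j^{x_j}(-1)^{Q(x)}$ with $Q$ quadratic.

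Since $\mathcal D\not\subseteq\mathcal P$, either the parity relation is in $\mathcal D$, or some $\ell$ is nonzero. In the latter case, two copies each of $\varphi$ and $\overline\varphi$ give $(-1)^{(\ell(x)+\ell(x'))(y+y')}$. Multiplying two such functions and summing over their common $y,y'$ gives a linear equation in at least four variables. So the parity relation is in $\mathcal D$ in both cases.

We may therefore substitute $x_j\oplus z\oplus z'$ for $x_j$. The ratio for the variable $z$ then takes the values $\lambda_j$ and $\lambda_j^{-1}$ up to sign, which forces $\lambda_j^4=1$. Then $\mathcal D\subseteq\mathcal A$, a contradiction. ∎

**Lemma 11.** *$\Pi\in\mathcal C$.*

*Proof.* We first find a gadget over $\mathcal C$ with left legs $a,b$ and right legs $a',b'$, in which each of the six patterns with $a+b=a'+b'$ extends to an assignment of nonzero weight.

Record six assignments at once by writing a word in $\{0,1\}^6$ on each leg. In this way $a,b,a',b'$ become four distinct words. A *tile* is a member of $\mathcal C$ with words on its legs, such that each of the six positions spells a support string. Its *charge*, in the free abelian group on the words, is the sum of the symbols $[w]$ on its left legs minus the sum on its right legs. A tile is *live* if it belongs to a multiset of tiles of total charge zero. The charges of multisets of live tiles form a group $\Lambda$. It suffices to show that
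$$[a]+[b]-[a']-[b']\in\Lambda,\tag{3}$$
because we can then join legs carrying equal words.

Some signature $f\in\mathcal F\cup\mathcal G$ is not in $\mathcal P$. Up to exchanging 0 and 1, either $f$ is binary with $00,01,10$ in its support, or fixing all but three of its variables leaves $100,010,001$ in its support. Assume that the corresponding tiles are live. In the binary case all words are congruent modulo $\Lambda$. In the other case, $[p]+[r]+[t]$ is constant modulo $\Lambda$ over all partitions $p+r+t$ of the all-one word. So $[p+r]+[0]\equiv[p]+[r]$ for disjoint $p,r$, and $[w]-[0]$ is additive in the bits of $w$. In both cases (3) follows.

We now check liveness. Suppose all supports in $\mathcal C$ are closed under complement. Among all tiles of one signature, each leg then carries each word equally often. These tiles cancel against those of a signature on the other side, so all are live.

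Otherwise, equalities and disequalities from Lemma 10 isolate a single string in some support. Taking a factor and using Lemma 8(2), we get $E_{00}$ or $E_{11}$ in $\mathcal C$, and a disequality gives the other. So we can pin any leg to either bit. A symmetric signature with two Hamming weights in its support pins to $[*,0,\dots,0,*]$, of some arity $d\ge1$ and with nonzero ends. A nondegenerate one with a single weight pins to $[0,1,0]$. There are two cases.

- Some signature has two weights. Then, bending if necessary, both sides have such a generalized equality. Any $d$ copies of a tile of $f$ cancel against one equality per leg.
- Every signature has a single weight. Then both sides have $[0,1,0]$. Condition 3 fails in this basis and in its reversal, so pinning and bending give $[0,1,0,0]$ on both sides. Their tiles cancel each other, and we use this signature as $f$.

This gives the gadget. Insert a generic weight $[1,t_{ef},1]$ between every two of its edges $e,f$, including the dangling ones. Different extensions of a pattern give different monomials, so all six values are now nonzero. The function $t^{(a+b-a'-b')^2}$ is also a product of such weights, and its limit at $t=0$ removes all other patterns.

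The diagonal of the resulting operator is in $\mathcal D$, and we divide by it. Let $c_1,c_2$ be the two off-diagonal entries. Weights between $a$ and $b$ scale the middle block, and weights between $a$ and $a'$ scale $c_1,c_2$ together. So $\mathcal C$ contains $1+t(g\otimes g^{-1})S$ for all $t\neq-1$, where $g=\operatorname{diag}(1,\sqrt{c_1/c_2})$. By Lemma 1 it contains $(g\otimes g^{-1})S$, and hence $g$. Conjugating by $g\otimes1$ at $t=1$ gives $1+S$. ∎

## 6 Case $\kappa\notin\mathcal C$ In Every Basis

We use the following observation repeatedly.

> (D) In no basis does $\mathcal C$ contain $\sum_{x,y}\varphi(x,y)E_{xx}\otimes E_{yy}$ with $\varphi$ a nonsingular matrix.

Indeed, as a map between its two slots, this signature has Fitting idempotent $\kappa$.

**Lemma 12.** *$\mathcal C$ contains no nonzero unary signature.*

*Proof.* Suppose it does. By Lemma 8(2), there are two possibilities. Either the unaries span on both sides, or in some basis they are just the multiples of $e_0$ and $e_0^*$. In the second case, every nonzero member of $\mathcal C$ is nonzero at the all-zero string and vanishes at weight one. Otherwise pinning to 0 would produce another unary.

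*Claim: a nondegenerate symmetric $s\in\mathcal C$ of arity $k\ge3$, with all legs on one side, stays nondegenerate when some unary of $\mathcal C$ is attached.*

Suppose not, and say $s$ is a left signature. If the unaries span, choose the basis so that $e_0^*,e_1^*\in\mathcal C$. Both pinnings of $s$ are degenerate, which forces $s=[*,0,\dots,0,*]$. Then $e_0,e_1\in\mathcal C$, and no right unary has two nonzero entries. Take two closest support strings of a nondegenerate member of $\mathcal G$, and pin the positions where they agree. This gives a right signature $h$ of arity $k'\ge2$ supported on two complementary strings. If the unaries do not span, then $s$ has the same form. We obtain $h$ from the all-zero string and a minimal nonzero support string.

Take $2k'$ copies of $s$ and $2k$ copies of $h$, and assign each support string to half of the copies. Join legs carrying equal bits. A connected component has more edges than vertices, so we can cut two edges and keep it connected. Exactly two complementary assignments survive. This contradicts (D) and proves the claim.

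By the claim, both sides have nonsingular binary signatures, so we can bend legs and invert binaries. Since condition 2 fails, $\mathcal C$ also contains a nondegenerate symmetric left ternary signature $t$. For each such $t$, the claim gives a unary $w$ for which $\nu=t(w)$ is nonsingular.

Suppose $t=a_0^{\otimes3}+a_1^{\otimes3}$. Bend its second leg with $\nu^{-1}$, and join the third legs of two copies by a nonsingular binary. This contradicts (D) in the basis $a_0,a_1$. So the cubic form of $t$ has a double root:
$$t=a'\otimes a\otimes a+a\otimes a'\otimes a+a\otimes a\otimes a',\qquad w(a)\ne0.$$

Let $\gamma\in\mathcal C$ be any nonsingular right binary signature, and join three copies of $t$ in a triangle through $\gamma$. The result is symmetric. Its cubic form is $\operatorname{tr}M_v^3=\ell(\ell^2-3\det M_v)$, where $M_v=t(v)\gamma$ and $\ell=\operatorname{tr}M_v$. Here $\det M_v$ is a nonzero multiple of $v(a)^2$, and the coefficient of $v(a')$ in $\ell$ is $\gamma(a,a)$. We have just excluded three distinct roots, so $\gamma(a,a)=0$.

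Bending one leg of $t$ with $\nu^{-1}$ therefore gives $1\otimes c+n\otimes c'$. Here $c,c'$ is a basis with $c$ proportional to $a$, and $n$ is nilpotent with image $Ka$. Taking the trace shows that $a\in\mathcal C$.

The line $Ka$ does not depend on $t$. Suppose there were a second line $K\tilde a$, with nilpotent $\tilde n$. In the basis $a,\tilde a$ every $\gamma$ is antidiagonal, so every invertible member of $\mathcal C$ of type $(1,1)$ is diagonal. Join the two bent ternary signatures through $\gamma$. Up to scale this gives
$$1+\alpha\,n\otimes1+\beta\,1\otimes\tilde n+\delta\,n\otimes\tilde n,\qquad\delta\ne\alpha\beta .$$
Its partial traces are invertible, so $\alpha=\beta=0$. By Lemma 1, $\mathcal C$ contains $1+rE_{01}\otimes E_{10}$ and $1+rE_{10}\otimes E_{01}$ for all $r$. These generate $\mathrm{SL}_2$ on the span of $01$ and $10$. Composing a quarter turn with $S$ gives $\operatorname{diag}(1,1,-1,1)$, which contradicts (D).

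Choose the basis with $e_0=a$ and $e_1\in\ker w$. Then $w$ and $\gamma(a,\cdot)$ pin a left leg to 0 and to 1. We show by induction on the arity that every nondegenerate symmetric left signature $s=[s_0,\dots,s_k]\in\mathcal C$ has the form $[*,*,0,\dots,0]$. For $k=2$ this follows from $s^{-1}(a,a)=0$, and for $k=3$ it was shown above.

Let $k\ge4$. The signature $s$ is not a generalized equality, since the claim would reduce that to a ternary one. So one of its two pinnings is nondegenerate. If the pinning to 1 is nondegenerate, then $s_2\ne0=s_3$, and the pinning to 0 contradicts the induction hypothesis. So the pinning to 0 is nondegenerate, and $s=[s_0,s_1,0,\dots,0,s_k]$ with $s_1\ne0$. The pinning to 1 is degenerate, so $s_k=0$.

Right signatures can be bent to the left with $\nu$, and $\nu^{-1}$ sends $e_0$ to a multiple of $e_1^*$. So condition 3 holds, a contradiction. ∎

Thus every nonzero binary signature in $\mathcal C$ is nonsingular and has its inverse in $\mathcal C$. Those of type $(1,1)$ form a group $B$ modulo scalars, and $B$ is finite. Indeed, its invariant members form a closed cone that meets $\det=0$ only at zero, and $H$ has at most four characters on $\operatorname{End}V$.

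Call a signature of type $(2,2)$ *split* if it is a tensor product of two binary signatures. Let
$$\mathcal M=\{z\in\mathfrak{sl}_2\otimes\mathfrak{sl}_2:1\otimes1+z\in\mathcal C\}.$$
We regard its members as $3\times3$ matrices. The set $\mathcal M$ is closed under products and transposition. The signature $1\otimes1+z$ is split exactly when $z$ is zero or orthogonal. This is because the orthogonal maps of $\mathfrak{sl}_2$ are the restrictions of the automorphisms and antiautomorphisms of $\operatorname{End}V$.

**Lemma 13.** *$\mathcal M$ contains a matrix that is diagonal in an orthonormal basis and is neither zero nor orthogonal.*

*Proof.* **Step 1: a signature that is not split.** Suppose all members of $\mathcal C$ of type $(2,2)$ are split. Let $s\in\mathcal C$ be nonzero and symmetric, of arity at least 3, with all legs on one side. Take a nonzero pairing of $s$ with a member of $\mathcal C$, and cut two edges. The result is split and symmetric in the two legs of $s$, so these legs carry a binary factor $\beta$. Hence $s$ stays nonzero when they are closed with $\beta^{-1}$.

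Starting from a member of $\mathcal F\cup\mathcal G$ and repeating this, we reach arity 1 or 4. Arity 1 is excluded. In arity 4, bending two legs shows that a symmetric signature is a product of two nonsingular binaries, which is impossible. So some $g\in\mathcal C$ of type $(2,2)$ is not split.

**Step 2: normalization.** A *closing* of $g$ joins its legs in pairs through two binaries of $\mathcal C$ whose determinants have modulus 1. We may assume that some closing is nonzero. If not, joining the first slot to any member of $B$ gives zero. Read $g$ as a map into that slot, and choose $h\in\mathcal C$ with $\operatorname{tr}(gh)\ne0$. Then $gh$ has the same vanishing property, so it is not split, and its trace is a nonzero closing.

As $B$ is finite, some closing has maximum modulus. Absorb its two binaries into $g$, so that it becomes the trace of both slots. A matrix of finite projective order satisfies $|\operatorname{tr}b|\le2|\det b|^{1/2}$, with equality only for scalars. By maximality, both partial traces of $g$ are scalar. So $g$ is proportional to $1\otimes1+z$, where $z\in\mathcal M$ is neither zero nor orthogonal.

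**Step 3: diagonalization.** Let $v,w\in\mathfrak{sl}_2$ be nonzero and isotropic, that is, nilpotent. Then $v\otimes w\notin\mathcal C$, by Lemma 12. Also $v\otimes w\notin\mathcal M$, by Lemma 1 applied to the unipotent operator $1+v\otimes w$. So $zz^{\mathsf T}$ and $z^{\mathsf T}z$ are not both zero. Say $y=zz^{\mathsf T}\ne0$, and note that $y\neq I$.

A nonzero symmetric $3\times3$ matrix of square zero has the form $v\otimes v$ with $v$ isotropic. Hence $y$ is not nilpotent, and by Lemma 1 it is diagonalizable if it is invertible. If $y$ is singular, its Fitting idempotent proves the lemma. If $y$ is invertible and $y^2\ne I$, then $y$ itself does.

It remains to treat $y^2=I$. Then $z$ is a diagonal matrix with entries in $\{1,i\}$ times an orthogonal matrix. So
$$g=1\otimes1+\sum_{a=1}^3d_a\tau_a,\qquad\tau_a=\sigma_a\otimes\sigma'_a,$$
for two Pauli bases $\sigma,\sigma'$, where the $d_a\in\{\pm1,\pm i\}$ are not all real. Multiply two copies of $g$ slot by slot, using either order in the second slot. In these two products the $\tau_a$ commute and $\tau_1\tau_2=\eta\tau_3$, where $\eta=\pm1$ is ours to choose. With $\{a,b,c\}=\{1,2,3\}$,
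$$g^2=\Bigl(1+\sum_a d_a^2\Bigr)+2\sum_a(d_a+\eta d_bd_c)\tau_a .$$

If one or three of the $d_a$ are imaginary, this gives $z'\in\mathcal M$ such that $z'z'^{\mathsf T}$ is diagonal with entries of modulus 2. If exactly $d_2,d_3$ are imaginary, choose $\eta$ with $d_1+\eta d_2d_3=0$. Then $g^2=4(d_2\tau_2+d_3\tau_3)$ and $g^4=-32(1+d_1\tau_1)$. This gives $z'\in\mathcal M$ with $z'z'^{\mathsf T}=\operatorname{diag}(1,0,0)$. In both cases the lemma follows. ∎

**Lemma 14.** *$\Pi\in\mathcal C$.*

*Proof.* A signature $\sum_{a=0}^3y_a\,\sigma_a\otimes\sigma_a$ is an operator in three *views*, one for each way to divide its legs into two pairs. In each view, these signatures are exactly the diagonal operators in a fixed basis.

| View | Eigenvalues |
|---|---|
| From one slot to the other | $2y_0,\ 2y_1,\ 2y_2,\ 2y_3$ |
| On $V\otimes V$ | $y_0\pm y_1\pm y_2\pm y_3$, with an odd number of minus signs |
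| $x\mapsto\sum_a y_a\sigma_ax\sigma_a$ on $\operatorname{End}V$ | $y_0\pm y_1\pm y_2\pm y_3$, with an even number of minus signs |

Up to sign, the eight eigenvalues in any two views are half the signed sums of the four in the remaining view.

We claim that some such member of $\mathcal C$ has rank 2 or 3 in some view. Otherwise the signature from Lemma 13, which is not split, has rank 4 in all views. Suppose its eigenvalues have equal moduli within each of the last two views. Then $\operatorname{Re}(y_a\overline{y_b})=0$ for all $a\ne b$, which is impossible for four nonzero complex numbers. So Lemma 1 gives, in some view, a family $\operatorname{diag}(t^{n_0},\dots,t^{n_3})$ in $\mathcal C$.

If a signed sum of these entries vanishes at some $t\ne0$, the rank in the corresponding view must be 1. The four entries then agree up to sign, so $t=\pm1$. Thus $\sum_at^{n_a}$ has no root other than $-1$, and it equals $2+2t$ or $1+2t+t^2$. In the first case the member at $t=0$ has rank 2. In the second, the signed sum $1+2t-t^2$ vanishes at $1+\sqrt2$. Both cases are contradictions, which proves the claim.

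Pass to the Fitting idempotent of a member of rank 2 or 3. An idempotent of rank 2 has rank 2 in every view. On $V\otimes V$ it therefore yields $1\pm\sigma_a\otimes\sigma_a$ for some $a\ge1$, which contradicts (D).

So the rank is 3. In the other two views the eigenvalues have moduli proportional to $3,1,1,1$, and at least one of these views acts on $\operatorname{End}V$. By Lemma 1, $\mathcal C$ contains all maps $x\mapsto\alpha x+\beta\langle\sigma_a,x\rangle\sigma_a$, for some fixed $a$. Taking $\alpha=0$ gives $\sigma_a\in\mathcal C$. Conjugating by left multiplication by $\sigma_a$ gives all maps $x\mapsto\alpha x+\beta\langle1,x\rangle1$. These are the linear combinations of the two wirings $1$ and $S$, so they include $\Pi$. ∎

Lemmas 11 and 14 give $\Pi\in\mathcal C$ in both cases. Lemma 9 and Theorem 4 now yield (1). Together with the Appendix, this proves Theorem 2.

## Appendix

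We give the algorithms for conditions 1–4. For conditions 1–3, first split every degenerate signature into unary ones. Under condition 1 the components are stars. Under condition 2 they are paths and cycles.

Under condition 3, charge each edge of value 1 to its left end and each edge of value 0 to its right end. An assignment of nonzero weight charges each vertex at most once. So a component with more edges than vertices has value zero. Every other component has at most one cycle, and is evaluated by removing leaves and multiplying matrices.

For condition 4 we first find the support of $w_\Omega$, following the linear programming idea of Guan, Shao and Shi [13]. Ask for a probability distribution $\mu_v$ on the support of the signature at each vertex $v$, such that the two marginals on each edge agree. If there is none, the value is zero. Otherwise compute a rational solution whose supports $S_v$ are as large as possible.

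We claim that each $S_v$ is affine. For each $\alpha,\beta,\gamma\in S_v$, take $N\mu_v(\alpha)\mu_v(\beta)\mu_v(\gamma)$ copies of $v$, where $N$ clears all denominators. Along each edge, the copies of its two ends can be matched so that all three bits agree. This produces an instance with three assignments of nonzero weight. Functions in $\mathcal A$ and $\mathcal P$ have affine support, so the XOR of the three also has nonzero weight. Averaging it over the copies gives another solution of the linear program. Hence $\alpha\oplus\beta\oplus\gamma\in S_v$, by maximality.

Every assignment of nonzero weight is itself a solution of the linear program. So the support of $w_\Omega$ consists of the assignments that lie in $S_v$ at each vertex $v$, and Gaussian elimination parametrizes it.

If $w_\Omega\in\mathcal A$, its values at parameter vectors of weight at most 2 determine its quadratic form. The resulting sum is computable in polynomial time [7]. If $w_\Omega\in\mathcal P$, the nonconstant edges fall into classes that flip together, and $w_\Omega$ is a product of one unary function per class. We read these functions from single flips, and the sum factors.
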